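# Ample boundary twists of the Hodge bundle: on a conjecture of Green, Griffiths and Robles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green, Griffiths and Robles conjectured that, under logarithmic local Torelli, a large multiple of the Hodge line bundle minus an effective boundary divisor is ample. They proved this for surfaces. We prove that it holds in every dimension after blowing up boundary strata, and that no blow-up is needed if the boundary has no triple points. On the same model, the log canonical bundle becomes ample once the boundary coefficients are lowered slightly. We also show that without blow-ups the conjecture is false in every dimension at least three.

## 1. Introduction

Let $X$ be a smooth complex projective variety and $Z=\sum Z_i$ a reduced simple normal crossing divisor. Let $\mathbb V$ be a polarized integral variation of Hodge structure on $X\setminus Z$, effective of weight $n$, with unipotent local monodromy. Write $(\mathcal V,\mathcal F^\bullet)$ for its canonical extension, and put
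$$\Lambda=\bigotimes_{p\ge (n+1)/2}\det\mathcal F^p,\qquad L=\bigotimes_{p\ge1}\det\mathcal F^p .$$
The *logarithmic local Torelli* condition of [GGR1] is:

**(LT)** The Higgs field $\Psi:T_X(-\log Z)\to\operatorname{End}(\operatorname{Gr}_{\mathcal F}\mathcal V)$ is injective on every fibre.

**Conjecture** ([GGR1, Conjecture 1.10(b), Remark 1.13]). Under (LT), there are integers $a_i\ge0$ such that $m\Lambda-\sum a_iZ_i$ is ample for $m\gg0$.

### Previous results

Green, Griffiths and Robles proved the conjecture for $\dim X=2$, where they need injectivity of $\Psi$ only off $Z$ [GGR1, Theorem 1.12]. They also treated irreducible $Z$, assuming that the cone of effective curves is finitely generated [GGR1, Proposition 1.11]. Under (LT) they showed that $K_X+Z$ is nef and big [GGR1, Theorem 1.17]; bigness is due to Zuo [Zu]. In [GGR2] they relate theta bundles to normal bundles along individual fibres of the boundary period maps. For locally symmetric varieties, ample boundary twists come from Tai's polarization functions [AMRT, Chapter IV].

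Bakker, Filipazzi, Mauri and Tsimerman have since proved that $L$ is semiample [BFMT], and [HLS] gives a second proof. The preprint [OA] on log abundance, which we do not use, makes $K_X+Z$ semiample whenever it is nef. Neither result produces an ample class supported on the boundary modulo $\Lambda$. Related questions about ample bundles on toroidal-type completions are posed in [DR, DT], and [MZ] treats a special two-parameter case.

### New results

We use a condition (T), stated in §2, which says that the limiting period maps contract no curves. It follows from (LT).

**Theorem 1.** *Assume (T), for example (LT).*

*(a) There are a composition $\pi:X'\to X$ of blow-ups of boundary strata and an effective divisor $E$ with support $Z'=\pi^{-1}(Z)_{\rm red}$ such that $m\pi^*\Lambda-E$ is ample for all $m\gg0$.*

*(b) If no three components of $Z$ meet, one can take $X'=X$. If $Z$ is smooth, one can also take $E=Z$.*

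*(c) Under (LT), $K_{X'}+Z'-\varepsilon E$ is ample for all sufficiently small $\varepsilon>0$.*

There is no assumption on the dimension, the period domain or the cone of curves. It matters that only strata are blown up. Unlike arbitrary blow-ups in $Z$, these satisfy $T_{X'}(-\log Z')=\pi^*T_X(-\log Z)$, so they preserve (LT) and the log canonical bundle.

**Theorem 2.** *In every dimension $\ge3$ there is a triple $(X,Z,\mathbb V)$ of weight one satisfying (LT) for which no real linear combination of $\Lambda$, $K_X$ and the $Z_i$ is ample.*

So the conjecture is false as stated, and the blow-ups in Theorem 1(a) and (c) cannot be omitted.

The proof of Theorem 1 constructs a polarization function without an ambient toroidal compactification. We attach a log-concave polynomial to each stratum (§3) and show that its gradient gives a class that is nonnegative on curves with $L\cdot C=0$ (§4). The main step (§5) makes these gradients compatible across strata with different weight filtrations. The result is a monomial ideal, which we blow up (§6).

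## 2. Hodge-theoretic input

A *stratum* $\sigma$ is a connected component $Z_\sigma$ of an intersection $\bigcap_{i\in I}Z_i$, with $I=\emptyset$ allowed. We also write $\sigma$ for $I$. Its *faces* $\tau\le\sigma$ are the strata containing it; they correspond to the subsets of $I$. Let $D_\sigma$ be the divisor cut on $Z_\sigma$ by the other components of $Z$, and put $Z_\sigma^\circ=Z_\sigma\setminus D_\sigma$. Let $U_\sigma\to Z^\circ_\sigma$ be the $(\mathbb C^*)^\sigma$-bundle formed by the line bundles $\mathcal O(Z_i)$, $i\in\sigma$, with their zero sections removed.

Write $\mathbf i=\sqrt{-1}$. Let $N_i$ be the monodromy logarithms, normalized so that the connection has residue $N_i/2\pi\mathbf i$ along $Z_i$. Put $N(y)=\sum y_iN_i$. We use the following known facts.

**(H1)** [Sc, CK, CKS, Ka, Sa] The limiting mixed Hodge structures form an admissible graded-polarizable variation $\mathbb H_\sigma$ on $U_\sigma$. Its filtered bundle is the pull-back of $(\mathcal V,\mathcal F)$. The $N_i$, $i\in\sigma$, are flat morphisms of type $(-1,-1)$. The weight filtration $W(\sigma)$, which we centre at $0$, is that of $N(y)$ for any $y\in\mathbb R^\sigma_{>0}$, and each such $N(y)$ polarizes. The graded variation descends to $Z^\circ_\sigma$.

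**(H2)** [CK] For $\tau\le\sigma$ and $w\in\mathbb R_{>0}^{\sigma\setminus\tau}$, the filtration $W(\sigma)$ is the weight filtration of $N(w)$ relative to $W(\tau)$.

**(H3)** [GGLR], see also [GGR1, §3.1]. If a curve $C$ has generic point in $Z^\circ_\sigma$ and $L\cdot C=0$, then the graded variation has locally constant period map along $C$. Hence its monodromy along $C$ is finite.

**(H4)** [HZ, SZ] Suppose that an admissible variation on a smooth connected variety $U$ has monodromy in $1+W_{-l}\operatorname{End}$, with $l\ge1$. Then the leading term $H_1(U,\mathbb Q)\to\operatorname{Gr}^W_{-l}\operatorname{End}$ of the monodromy is a morphism of mixed Hodge structures. If the monodromy is trivial, the variation is constant.

**(H5)** Each $\det\mathcal F^p$ is nef [FF], and $L$ is semiample [BFMT, Corollary 1.3].

The polarization gives $\det\mathcal F^p\equiv\det\mathcal F^{n+1-p}$. Therefore $L-\Lambda$ and $2\Lambda-L$ are nef.

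The hypothesis of Theorem 1 is:

**(T)** For every stratum $\sigma$, the period map of $\mathbb H_\sigma$ is nonconstant on every irreducible algebraic curve in $U_\sigma$.

The tangent bundle of $U_\sigma$ is the pull-back of $T_X(-\log Z)$, and the Higgs field of $\mathbb H_\sigma$ is $\Psi$. Thus (LT) implies (T).

We assume (T) until the end of §6. The $N_i$, $i\in\sigma$, are then linearly independent: an integral relation would make the period map constant along a one-parameter subgroup of $(\mathbb C^*)^\sigma$. By strictness of morphisms, they remain independent on $\operatorname{Gr}^{W(\sigma)}$.

Let $\mathfrak g$ be the Lie algebra of the polarizing form, and put $\mathfrak g_l=\operatorname{Gr}^W_l\mathfrak g$. For a polarizing $N$, the Hodge–Riemann relations give
$$-\mathbf i^{\,p-q}\operatorname{tr}\big(b\,(\operatorname{ad}N)^l\,\bar b\big)>0\tag{1}$$
for every nonzero primitive $b\in\mathfrak g_l$ of type $(p,q)$.

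## 3. The polynomial of a stratum

Let $H=\bigoplus H_j$ be $\operatorname{Gr}^{W(\sigma)}$ of a fibre of $\mathbb H_\sigma$, and let $Y$ act on $H_j$ by $j$. For an endomorphism $N$ of degree $-2$, put
$$P(N)=\pm\prod_{j\ge1}\det\big(N^j:H_j\to H_{-j}\big)^j,\qquad P_\sigma(y)=P(N(y)).$$
We use integral bases and choose the sign so that $P_\sigma>0$ on $\mathbb R^\sigma_{>0}$. Similar polynomials govern the asymptotics of Hodge metrics in [CKS, GGLR].

The polynomial $P_\sigma$ is homogeneous of degree $k(\sigma)=\frac12\operatorname{tr}Y^2$. We call this integer the *level* of $\sigma$. It is positive if $\sigma\ne\emptyset$.

For $\xi$ of degree $0$ we have
$$P(e^\xi Ne^{-\xi})=e^{-\operatorname{tr}(Y\xi)}P(N).\tag{2}$$
If $P(N)\neq0$, there is a unique $N^+$ of degree $2$ with $[N^+,N]=Y$, and every $N'$ of degree $-2$ has the form $[\xi,N]$. Differentiating (2) then gives
$$d\log P|_N(N')=\operatorname{tr}(N^+N').\tag{3}$$

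Put $\sigma^+=\{y\in\mathbb R^\sigma_{\ge0}:P_\sigma(y)>0\}$, and let $g_\sigma=\nabla\log P_\sigma$ on $\sigma^+$. Points $y$ of a face are extended by zero, and $\mathbf 1=(1,\dots,1)$.

**Lemma 3.** *Let $\tau\le\sigma$.*

*(a) We have $k(\tau)\le k(\sigma)$, with equality if and only if $W(\tau)=W(\sigma)$. In the variables $y\in\mathbb R^\tau$, the polynomial $P_\sigma(y,w)$ has degree $k(\tau)$, and its top part has the form $P_\tau(y)R(w)$. The restriction $P_\sigma(y,0)$ is $P_\tau(y)$ if the levels agree, and is $0$ otherwise.*

*(b) The set $\sigma^+$ is convex, $\log P_\sigma$ is strictly concave on it, and $g_\sigma$ has positive entries.*

*(c) Let $w_\nu\to0$ in $\mathbb R_{\ge0}^{\sigma\setminus\tau}$, with $P_\sigma(\mathbf 1,w_\nu)>0$. Then, coefficientwise,*
$$P_\sigma(\,\cdot\,,w_\nu)/P_\sigma(\mathbf 1,w_\nu)\longrightarrow P_\tau/P_\tau(\mathbf 1).$$

*Proof.* (a) Split $W(\tau)$ and $W(\sigma)$ simultaneously, with grading operators $Y_0$ and $Y$, and put $Y_1=Y-Y_0$. For positive $y$ and $w$, the operators $N(y)$ and $N(w)$ on $H$ have $Y_0$-degrees $\le-2$ and $\le0$. Let $N_0$ and $N_1$ be their components of $Y_0$-degree $-2$ and $0$. These commute, and have bidegrees $(-2,0)$ and $(0,-2)$ for $(Y_0,Y_1)$.

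By (H2), $N_1$ satisfies hard Lefschetz for $Y_1$. The isomorphisms $N(y)^a:\operatorname{Gr}^{W(\tau)}_a\to\operatorname{Gr}^{W(\tau)}_{-a}$ commute with $N(w)$, so they respect its weight filtration. Hence $N_0$ satisfies hard Lefschetz for $Y_0$. We obtain two commuting $\mathfrak{sl}_2$-triples. In particular $\operatorname{tr}(Y_0Y_1)=0$, so
$$k(\sigma)=k(\tau)+\tfrac12\operatorname{tr}Y_1^2.$$
This proves the first assertion.

Applying (2) with $\xi=\frac12(\log t)Y_0$ gives
$$\lim_{t\to\infty}t^{-k(\tau)}P_\sigma(ty,w)=P(N_0+N_1)\ne0.$$
By (3), the logarithmic differential of this limit in $y$ is
$$\operatorname{tr}\big((N_0^++N_1^+)\,dN_0\big)=\operatorname{tr}(N_0^+\,dN_0)=d\log P_\tau.$$
This gives the factorization. The last assertion follows from the definition if the filtrations agree, and from homogeneity otherwise.

(b) By (a), $\sigma^+$ consists of the $y\geq0$ whose support has level $k(\sigma)$. So it is convex. For $y\in\sigma^+$ the operator $N=N(y)$ polarizes, because its Hodge–Riemann forms are nondegenerate limits of positive ones.

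Let $N'\ne0$ be a real combination of the $N_i$. Since $[N,N']=0$, we have $N'=[\xi,N]$ with $\xi=-\frac12[N^+,N']$. The derivative of $N^+$ in the direction $N'$ is therefore $[\xi,N^+]=\frac12b$, where $b=(\operatorname{ad}N^+)^2N'$. This $b$ is real and primitive of type $(1,1)$, and $(\operatorname{ad}N)^2b=4N'$. By (3) and (1), the second derivative of $\log P$ in the direction $N'$ is $\frac12\operatorname{tr}(bN')<0$.

Along a coordinate ray starting at $y$, the function $\log P_\sigma$ is strictly concave and bounded below. Its derivative is therefore positive.

(c) Order the variables arbitrarily and consider the sector $y_1\ge\dots\ge y_s>0$. Put $\kappa_a=k(\{1,\dots,a\})-k(\{1,\dots,a-1\})$. By (a) and induction, the monomial $y^\kappa$ occurs in $P_\sigma$. By the degree bounds in (a), every other monomial of $P_\sigma$ is $y^\kappa$ times a nontrivial product of ratios $y_{a+1}/y_a$. For a small fixed $\lambda>0$, monotonicity gives
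$$P_\sigma(y)\ge P_\sigma(\lambda y_1,\dots,\lambda^sy_s)\ge c\,y^\kappa,\qquad c>0.$$
So $P_\sigma\asymp y^\kappa$ on each closed sector. It follows that each monomial of $P_\sigma$ is $O(P_\sigma)$ on the orthant, and that
$$P_\sigma(t\mathbf 1,w)\asymp t^{k(\tau)}P_\sigma(\mathbf 1,w)\qquad\text{for }\max_j w_j\le t\le1.$$

Choose positive numbers $t_\nu\to0$ with $t_\nu\ge\max_j w_{\nu,j}$. For each monomial $y^aw^b$ of $P_\sigma$ we get
$$w_\nu^b/P_\sigma(\mathbf 1,w_\nu)=O\big(t_\nu^{\,k(\tau)-|a|}\big).$$
Thus only the top part in (a) survives in the limit. Evaluating at $\mathbf 1$ fixes the constant. ∎

## 4. Vertical curves

Let $f:X\to X_L$ be the contraction defined by $L$, and fix an ample divisor $A$ on $X$. An irreducible curve is *vertical* if $f$ contracts it. It has *type* $\sigma$ if its generic point lies in $Z^\circ_\sigma$. By (T) and (H3), a vertical curve has nonempty type.

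**Lemma 4.** *If a vertical curve of type $\sigma$ meets $Z^\circ_\rho$, then $k(\rho)=k(\sigma)$.*

*Proof.* Take a branch of the curve at such a point. Let $w_j>0$, for $j\in\rho\setminus\sigma$, be its intersection multiplicities with the $Z_j$. By (H3), $N(w)$ vanishes on $\operatorname{Gr}^{W(\sigma)}$. By (H2), $W(\rho)=W(\sigma)$. ∎

For $v\in\mathbb R^\sigma_{>0}$, define a real divisor class on $Z_\sigma$ by
$$\Theta_v=-\sum_{i\in\sigma}g_\sigma(v)_i\,Z_i|_{Z_\sigma}-\sum_{\rho}g_\rho(v)_{j}\,Z_\rho .$$
The second sum runs over the components $Z_\rho$ of $D_\sigma$ with $k(\rho)=k(\sigma)$, and $j$ is the index in $\rho\setminus\sigma$. By Lemma 3(a), the coefficients can equally be computed on any deeper stratum of the same level.

**Proposition 5.** *Let $K\subset\mathbb R^\sigma_{>0}$ be compact. There is $\eta>0$ such that, for all $v\in K$ and all vertical curves $C$ of type $\sigma$,*
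$$\Theta_v\cdot C\ge0,\qquad(\Theta_v+D_\sigma)\cdot C\ge\eta\,A\cdot C.$$

Step 1 below is a numerical form of the theta-bundle formula of [GGR2, §5]. Step 2 uses the rigidity of higher extension data, an idea also found in [GGR2].

*Proof.* Fix $v$. Put $N=N(v)$ and $\ell=\operatorname{tr}(N^+\,\cdot\,)$.

Consider a subvariety of $Z_\sigma$ that meets $Z^\circ_\sigma$ and is contracted to a point by $f$. By (H3), it has a smooth projective generically finite cover $S$ such that the graded variation is constant on the preimage $S^\circ$ of $Z^\circ_\sigma$. Let $U\to S^\circ$ be the pull-back of $U_\sigma$.

*Step 1: a formula for $\Theta_v$.* The monodromy on $U$ has a leading term $H_1(U,\mathbb Q)\to\mathfrak g_{-1}$. By Lemma 4, loops in the torus fibres and loops around $S\setminus S^\circ$ have monodromy logarithms in $W_{-2}$. So the leading term factors through a map
$$\mu:H_1(S,\mathbb Q)\to\mathfrak g_{-1}.$$
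By (H4), $\mu$ is represented by $\alpha+\bar\alpha$, where $\alpha$ is a holomorphic $1$-form on $S$ with values in $\mathfrak g^{-1,0}$. These values commute with $N$.

For $0\ne a\in\mathfrak g^{-1,0}$ commuting with $N$, the element $b=[N^+,a]$ is primitive of type $(0,1)$, and $[N,b]=a$. Hence (1) gives
$$\mathbf i\,\ell([a,\bar a])=\mathbf i\operatorname{tr}(b\bar a)>0.\tag{4}$$

Let $C\to S$ be a smooth projective curve meeting $S^\circ$. Nonzero rational sections $s_i$ of $\mathcal O(Z_i)|_C$, for $i\in\sigma$, lift an open part of $C$ to $U$. This gives a logarithmic connection on $\mathcal V|_C$. At a point $p$ over $Z^\circ_\rho$, its residue is $R_p/2\pi\mathbf i$, where
$$R_p=\sum_{i\in\sigma}\operatorname{ord}_p(s_i)N_i+\sum_{j\in\rho\setminus\sigma}\operatorname{ord}_p(Z_j|_C)N_j .$$
By (3), $\sum_p\ell(R_p)=-\Theta_v\cdot C$.

Choose a $C^\infty$ splitting of $W$ over $C$. The connection becomes $d+\omega_1+\omega_2+\cdots$, where $\omega_l$ lowers the weight by $l$. The form $\omega_1$ is smooth and closed, with class $\pm[\alpha+\bar\alpha]$. Off the poles, flatness gives $d\omega_2=-\omega_1\wedge\omega_1$. By Stokes' theorem, $\sum_pR_p=\int_C\omega_1\wedge\omega_1$ in $\mathfrak g_{-2}$. Writing $\alpha=a\,dz$ locally, we obtain
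$$\Theta_v\cdot C=\int_C\mathbf i\,\ell([a,\bar a])\ \mathbf i\,dz\wedge d\bar z\ \ge0.\tag{5}$$
This proves the first inequality.

*Step 2: $\Theta_v+D_\sigma$ is big on $S$.* Let $J$ be the quotient of the Albanese variety of $S$ by the abelian subvariety corresponding to $\ker\mu$. The map $q:S\to J$ has differential $\alpha$. By (4), the integrand in (5) is the pull-back of a Kähler form on $J$. So for a small ample class $G$ on $J$, the class $\Theta_v-q^*G$ is nonnegative on all curves meeting $S^\circ$. By [BDPP] it is pseudoeffective.

It now suffices to show that $D_\sigma$ is big on each component $S_1$ of a very general fibre of $q$. Indeed, $D_\sigma+tq^*G$ is then big for $t\gg0$, and $D_\sigma$ is effective.

Let $U_1$ be the part of $U$ over $S_1$. Its monodromy lies in $1+W_{-2}$. By (H4), the dual of the leading term is a morphism $\mathfrak g_{-2}^*\to H^1(U_1,\mathbb Q)$. The image is pure of weight two, hence of type $(1,1)$. It is therefore spanned by classes $\frac1{2\pi\mathbf i}d\log h_r$, where the $h_r$ are algebraic units on $U_1$.

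Suppose that all the $h_r$ are constant on some curve in $U_1$. The monodromy on its normalization then lies in $1+W_{-3}$. Since $H_1$ has weights $\ge-2$, repeated use of (H4) shows that this monodromy is trivial and the variation is constant. This contradicts (T). So the $h_r$ generate a field of transcendence degree $\dim U_1=\dim S_1+|\sigma|$.

Each $h_r$ transforms by a character of $(\mathbb C^*)^\sigma$. Among the Laurent monomials in the $h_r$, the invariant ones form a subgroup of corank at most $|\sigma|$. They therefore include $\dim S_1$ algebraically independent functions. These are regular on $S_1\cap S^\circ$, so $D_\sigma$ is big on $S_1$.

*Step 3: uniformity.* Let $V\subset Z_\sigma$ be any irreducible closed subvariety meeting $Z^\circ_\sigma$. By Step 2, $\Theta_v+D_\sigma$ is big on the components of a very general fibre of $f|_V$. Hence $\Theta_v+D_\sigma+tL$ is big on $V$ for $t\gg0$. By Kodaira's lemma, the second inequality holds, with some $\eta>0$, for the vertical curves in $V$ not contained in a certain proper closed subset. Noetherian induction gives one $\eta$ for all vertical curves of type $\sigma$.

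Finally, $\frac\eta2A+\Theta_{v'}-\Theta_v$ is ample for $v'$ near $v$. Compactness of $K$ finishes the proof. ∎

## 5. Compatible convex sets

For a nonempty stratum $\tau$ and $u\in\mathbb R^\tau_{>0}$, define
$$\varphi_\tau(u)=\min_{y\in\tau^+}\big(u\cdot y-\log P_\tau(y)\big).$$
By Lemma 3(b) there is a unique minimizer $y_\tau(u)$. Both $\varphi_\tau$ and $y_\tau$ are continuous, and $\varphi_\tau$ is nondecreasing in each variable. If $u$ has further coordinates, we apply these functions to its restriction $u_\tau$. We record three properties.

**(F1)** We have $u\cdot y_\tau(u)=k(\tau)$. A point $y\in\tau^+$ is the minimizer if and only if $u\ge g_\tau(y)$, with equality on the support of $y$.

**(F2)** If $\tau\le\rho$ have the same level, then $\varphi_\rho(u)\le\varphi_\tau(u)$. Equality holds if and only if $y_\rho(u)$ is supported in $\tau$.

**(F3)** Let $\tau<\rho$. Fix $u_\tau$ and let the other coordinates tend to $+\infty$. Then $\varphi_\rho(u)$ tends to $\varphi_\tau(u)$ if the levels agree, and to $+\infty$ otherwise.

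Property (F1) is the first-order condition together with Euler's identity, and (F2) follows from Lemma 3(a). For (F3), note that by (F1) the minimizers stay bounded and their limit points are supported in $\tau$, and apply Lemma 3(a).

We will choose thresholds
$$c_\tau=\gamma_{k(\tau)}+\epsilon_{k(\tau),|\tau|},\qquad1\ge\epsilon_{k,1}>\epsilon_{k,2}>\dots>0,$$
and set
$$\Delta_\sigma=\{u\in\mathbb R^\sigma_{>0}:\varphi_\tau(u)\ge c_\tau\text{ for all }\emptyset\ne\tau\le\sigma\}.$$
A face $\tau$ is *tight* at $u$ if $\varphi_\tau(u)=c_\tau$.

For a single index $i$ we have $\varphi_i(u)=k(i)\log u_i+\text{const}$. We always take the $\gamma_k$ so large that $\varphi_i(u)\ge\gamma_{k(i)}$ forces $u_i\ge1$. Then we have one more property.

**(F4)** Suppose that $\varphi_\tau(u)\le c_\tau$, and that $\varphi_{\tau'}(u)\ge c_{\tau'}$ for all nonempty $\tau'<\tau$. Then $y_\tau(u)$ has full support. Moreover $u_\tau$ is bounded above by a constant $M_k$ depending only on $\gamma_k$, where $k=k(\tau)$.

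This is clear if $|\tau|=1$, so let $|\tau|\geq2$. A smaller support $\tau'$ would have level $k$ and satisfy $\varphi_{\tau'}(u)=\varphi_\tau(u)\le c_\tau<c_{\tau'}$, which is excluded. Thus $u_\tau=g_\tau(y)$ for $y=y_\tau(u)$. Since all $u_i\ge1$, the point $y$ lies in the compact subset of $\tau^+$ defined by $\sum y_i\le k$ and $\log P_\tau(y)\ge k-\gamma_k-1$. This gives the bound.

**Proposition 6.** *The thresholds can be chosen so that the following hold for every stratum $\rho$.*

*(A) Let $\sigma\le\rho$ have the same level as $\rho$. Let $v\in\sigma^+$ and $u=g_\rho(v)$, and suppose that $u_\sigma\in\Delta_\sigma$. Then $\varphi_\tau(u)>c_\tau$ for every $\tau\le\rho$ with $\tau\not\le\sigma$.*

*(B) At every point of $\Delta_\rho$, the tight faces form a chain.*

Property (B) is modelled on the canonical filtrations of Harder–Narasimhan, Stuhler and Grayson.

*Proof.* We use induction on the level. Suppose that the thresholds of level $<k$ are fixed, and that (A) and (B) hold whenever $k(\rho)<k$.

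*Step 1: the choice of $\gamma_k$.* We claim that the following holds for all large $\gamma_k$.

> **(A′)** Let $\sigma\le\rho$ both have level $k$, let $v\in\sigma^+$, and put $u=g_\rho(v)$. Suppose that $\varphi_{\sigma'}(u)\ge c_{\sigma'}$ for the nonempty faces $\sigma'\le\sigma$ of level $<k$, and $\varphi_{\sigma'}(u)\ge\gamma_k$ for those of level $k$. Then $\varphi_\tau(u)>c_\tau$ for every $\tau\le\rho$ of level $<k$ with $\tau\not\le\sigma$.

Suppose not. Take counterexamples $(v_\nu,u_\nu)$ with $\gamma_k\to\infty$, choosing in each a minimal face $\tau$ for which the conclusion fails. We may assume that $\sigma,\rho,\tau$ are fixed. By (F4), the restrictions $(u_\nu)_\tau$ are bounded.

Pass to a subsequence on which each coordinate of $u_\nu$ converges in $[0,\infty]$. Let $\rho_0\ge\tau$ be the set of coordinates with finite limit, and put $\sigma_0=\rho_0\cap\sigma$. Since $(u_\nu)_{\sigma_0}$ is bounded and $\gamma_k\to\infty$, we have $k(\sigma_0)<k$. Also $u_\nu\cdot v_\nu=k$ and $u_{\nu,i}\ge1$ for $i\in\sigma$. So we may assume that $v_\nu\to v$, with $v$ supported in $\sigma_0$.

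Write $v_\nu=(v'_\nu,w_\nu)$ according to $\rho_0$ and its complement. By Lemma 3(c),
$$p_\nu:=P_\rho(\,\cdot\,,w_\nu)/P_\rho(\mathbf 1,w_\nu)\longrightarrow P_{\rho_0}/P_{\rho_0}(\mathbf 1).$$
Monotonicity and concavity give
$$0\le\log p_\nu(v'_\nu+\mathbf 1)\le\log p_\nu(v'_\nu)+\sum_{i\in\rho_0}u_{\nu,i}.$$
The last sum is bounded, so $P_{\rho_0}(v)>0$. Hence $k(\rho_0)=k(\sigma_0)<k$ and $v\in\sigma_0^+$. Moreover
$$(u_\nu)_{\rho_0}=\nabla\log p_\nu(v'_\nu)\longrightarrow u:=g_{\rho_0}(v).$$
In the limit, $u_{\sigma_0}\in\Delta_{\sigma_0}$ and $\varphi_\tau(u)\le c_\tau$. This contradicts (A) for $\rho_0$ and proves (A′).

Fix $\gamma_k$ so that (A′) holds and $\gamma_k>\varphi_\rho(M_{k'}\mathbf 1)$ for all $\rho$ of level $k$ and all $k'<k$. By (F4), two tight faces of level $<k$ then cannot have a union of level $k$.

*Step 2: the choice of the $\epsilon_{k,d}$.* Suppose that $\epsilon_{k,d'}$ is fixed for $d'<d$. We claim that the following hold for all $\rho$ of level $k$ once $\epsilon_{k,d}$ is small enough, whatever smaller values are chosen later.

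1. (A) holds for the faces $\tau$ of level $k$ with $|\tau|=d$.
2. Let $\rho=\tau\cup\tau'$ with $\tau,\tau'$ incomparable, $k(\tau)=k$ and $|\tau|=d$. Assume that $k(\tau')<k$ or $|\tau'|\ge d$. Then $\tau$ and $\tau'$ are not both tight at any point of $\Delta_\rho$.

In each case, suppose that there are counterexamples with $\epsilon_{k,d}\to0$. We may assume that the faces involved are fixed.

For claim 1, we have $v_\nu=y_\rho(u_\nu)$ by (F1). So
$$\gamma_k\le\varphi_\sigma(u_\nu)=\varphi_\rho(u_\nu)=k-\log P_\rho(v_\nu)\le\varphi_\tau(u_\nu)\le\gamma_k+\epsilon_{k,d}.$$
Also $\sum_i v_{\nu,i}\le k$. A subsequence therefore converges to some $v\in\sigma^+$, and $u=g_\rho(v)$ satisfies $\varphi_\rho(u)=\varphi_\tau(u)=\gamma_k$. By (F2), $v$ is supported in $\tau\cap\sigma$. So this face has level $k$, and $\varphi_{\tau\cap\sigma}(u)=\gamma_k$. But $|\tau\cap\sigma|<d$, so its threshold is fixed and exceeds $\gamma_k$. This contradicts $(u_\nu)_\sigma\in\Delta_\sigma$.

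For claim 2, (F4) shows that the points $u_\nu\in\Delta_\rho$ lie in a fixed compact subset of $[1,\infty)^\rho$. A limit point $u$ satisfies $\varphi_\rho(u)=\varphi_\tau(u)=\gamma_k$. By (F2), $v=y_\rho(u)$ is supported in $\tau$. Its support is all of $\tau$, because smaller faces of level $k$ have fixed thresholds exceeding $\gamma_k$. There are two cases.

- If $k(\tau')=k$, then also $\varphi_{\tau'}(u)=\gamma_k$. By (F2) we get $\tau\le\tau'$, a contradiction.
- If $k(\tau')<k$, we use that $u\ge g_\rho(v)$, with equality on $\tau$. Applying (A′) with $\sigma=\tau$ gives $\varphi_{\tau'}(u)\ge\varphi_{\tau'}(g_\rho(v))>c_{\tau'}$. This contradicts tightness.

Both claims are proved. Now (A) at level $k$ follows from (A′) and claim 1. For (B), the union of two incomparable tight faces has level $k$, by induction. By Step 1 one of the two has level $k$, and claim 2 excludes this. ∎

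**Corollary 7.** *(a) For $\sigma\le\rho$, any $u\in\Delta_\sigma$ extends to a point of $\Delta_\rho$ on giving the new coordinates sufficiently large values.*

*(b) There are $\delta\in(0,1]$ and compact sets $K_\sigma\subset\mathbb R^\sigma_{>0}$ with the following property. Every coordinatewise minimal $u\in\Delta_\sigma$ equals $g_\sigma(v)$ for some $v\in K_\sigma$, and*
$$g_\rho(v)-\delta\,\mathbf 1_{\rho\setminus\sigma}\in\Delta_\rho\qquad\text{for all }\rho\ge\sigma\text{ with }k(\rho)=k(\sigma).$$

*Proof.* (a) Let $\tau\le\rho$ with $\tau\not\le\sigma$. By (F3), $\varphi_\tau$ tends either to $+\infty$ or to $\varphi_{\tau\cap\sigma}(u)\ge c_{\tau\cap\sigma}>c_\tau$.

(b) At a minimal point, every index belongs to a tight face. By (B), $\sigma$ itself is tight. By (F4), the points of $\Delta_\sigma$ at which $\sigma$ is tight form a compact set, on which $y_\sigma$ has full support. Let $K_\sigma$ be its image under $y_\sigma$. The strict inequalities in (A) and compactness give $\delta$. ∎

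## 6. Proof of Theorem 1

### Part (a)

Fix $\eta>0$ that works in Proposition 5 for all the sets $K_\sigma$. Since $A$ is ample, there is a constant $c$ with $\sum_i|Z_i\cdot C|\le c\,A\cdot C$ for all curves $C$. Choose an integer $r$ with $r\delta\eta\ge c+1$.

Let $z_i$ be local equations of the $Z_i$. Define an ideal sheaf $\mathfrak a$ whose stalks along $Z^\circ_\sigma$ are generated by the monomials
$$z^a,\qquad a\in\mathbb Z^\sigma\cap r\Delta_\sigma .$$
Finitely many of these monomials suffice. By Corollary 7(a), the definitions are compatible under passage to faces. So $\mathfrak a$ is a coherent ideal with zero set $Z$.

This ideal can be made invertible by blowing up strata. First blow up all strata in order of increasing dimension, which makes all intersections of boundary components connected. The pulled-back ideal is then a finite sum of ideals of effective boundary divisors: extend each local generator by large exponents on the other components. Goward's theorem [Go] principalizes such a sum by blow-ups of strata. We obtain $\pi:X'\to X$ with $\mathfrak a\mathcal O_{X'}=\mathcal O(-E_0)$ and $\operatorname{Supp}E_0=Z'$.

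**Claim.** *The divisor $-E_0-\pi^*A$ is nonnegative on every curve $C'$ contracted by $f\circ\pi$.*

If $\pi$ contracts $C'$, this holds because $\mathcal O(-E_0)$ is $\pi$-generated. Otherwise $\pi(C')$ is a vertical curve, of some type $\sigma$. We compute degrees and orders on the normalization $\tilde C$ of $C'$.

At the generic point of $C'$, the ideal $\mathcal O(-E_0)$ is generated by a single monomial $z^a$, with $a$ minimal in $\mathbb Z^\sigma\cap r\Delta_\sigma$. The set $\Delta_\sigma$ is closed in $[1,\infty)^\sigma$, so it has a minimal point $u\le a/r$. Then
$$0\le a_i-ru_i<1\qquad(i\in\sigma),$$
since otherwise $a_i$ could be lowered by one. Write $u=g_\sigma(v)$ with $v\in K_\sigma$.

Let $p\in\tilde C$ lie over $Z^\circ_\rho$. By Lemma 4, $k(\rho)=k(\sigma)$. For $j\in\rho\setminus\sigma$ put
$$b_{p,j}=\big\lceil r\,(g_\rho(v)_j-\delta)\big\rceil.$$
By Corollary 7(b), the monomial $z^a\prod_jz_j^{b_{p,j}}$ lies in $\mathfrak a$ near the image of $p$. If $e$ is a local equation of $E_0$, then $z^a/e$ restricts to a nonzero rational function on $\tilde C$, and
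$$\operatorname{ord}_p(z^a/e)\ge-\sum_jb_{p,j}\operatorname{ord}_p(z_j).$$
The left-hand sides add up to the degree of $\sum_{i\in\sigma}a_i\pi^*Z_i-E_0$. Using Proposition 5, we get
$$\begin{aligned}
-E_0\cdot\tilde C&\ge-\sum_{i\in\sigma}a_i\,Z_i\cdot\tilde C-\sum_{p,j}b_{p,j}\operatorname{ord}_p(z_j)\\
&\ge r\,(\Theta_v+\delta D_\sigma)\cdot\tilde C-\sum_{\text{all }i}|Z_i\cdot\tilde C|\\
&\ge(r\delta\eta-c)\,A\cdot\tilde C\ \ge\ A\cdot\tilde C .
\end{aligned}$$
This proves the claim.

Choose an effective $\pi$-exceptional divisor $G$ and a positive integer $s$ such that $s\pi^*A-G$ is ample. Put $E=sE_0+G$. Then
$$-E=s(-E_0-\pi^*A)+(s\pi^*A-G)$$
is ample on every fibre of $f\circ\pi$, hence relatively ample. So $m\pi^*L-E$ is ample for $m\gg0$. Since $\Lambda$ and $2\Lambda-L$ are nef, $m\pi^*\Lambda-E$ is also ample for $m\gg0$. ∎

### Part (b)

Suppose that $a=(a_i)$ is a positive vector such that $y_\sigma(a)$ has full support for every stratum $\sigma$. Put $v=y_\sigma(a)$. By (F1), we have $a_\sigma=g_\sigma(v)$, and $a_j<g_\rho(v)_j$ whenever $\rho=\sigma\cup\{j\}$ has the same level as $\sigma$.

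Lemma 4 and Proposition 5 then give $\delta',\eta'>0$ such that
$$-\sum_i a_iZ_i\cdot C\ge(\Theta_v+\delta'D_\sigma)\cdot C\ge\eta'A\cdot C$$
for all vertical curves $C$ of type $\sigma$. So $-\sum a_iZ_i$ is $f$-ample. After perturbing and scaling, the $a_i$ are positive integers, and we conclude as in (a).

If $Z$ is smooth, every positive $a$ has the required property.

If no three components meet, define $a_i$ by $\varphi_i(a)=\gamma_{k(i)}$, for a rapidly increasing sequence $(\gamma_k)$. Suppose that $\rho=\{i,j\}$ and that $y_\rho(a)$ is supported on $i$ alone. Then $k(i)=k(\rho)$.

- If $k(j)=k(i)$, then $\varphi_j(a)=\varphi_i(a)=\varphi_\rho(a)$. By (F2), $y_\rho(a)$ is also supported on $j$ alone, which is impossible.
- If $k(j)<k(i)$, then (F1) and homogeneity give $a_j\ge a_i\,g_\rho(e_i)_j/k(i)$, where $e_i$ is the coordinate vector. This fails once $\gamma_{k(i)}$ is large compared with $\gamma_{k(j)}$.

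So $a$ has the required property. ∎

### Part (c)

Under (LT), the Hodge metrics induce metrics on $K_X+Z$ and $\Lambda$ over $X\setminus Z$. By [GGR1, §§3.4, A.4], their Chern forms satisfy $c_1(K_X+Z)\ge\varepsilon_0\,c_1(\Lambda)$ for some $\varepsilon_0>0$.

Since $\Psi$ is a subbundle inclusion, the norm estimates of [CKS] show that the local weights of these metrics are $O\big(\log(-\log\prod|z_i|)\big)$. The metric on $K_X+Z-\varepsilon_0\Lambda$ therefore extends with positive curvature current and zero Lelong numbers. By [De], this class is nef.

Fix $m$ such that $m\pi^*\Lambda-E$ is ample. For $0<\varepsilon\le\varepsilon_0/m$,
$$K_{X'}+Z'-\varepsilon E=\pi^*(K_X+Z-\varepsilon m\Lambda)+\varepsilon(m\pi^*\Lambda-E)$$
is the sum of a nef class and an ample class. ∎

## 7. Proof of Theorem 2

We construct two curves $C,C'$ on which $\Lambda$ and $K_X$ are trivial and on which every boundary component has opposite degrees. The idea of using two opposite small resolutions goes back to Hironaka's non-projective threefold, although our variety is projective.

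**The threefold.** Let $X_0$ be the blow-up of $\mathbb P^3$ at three coordinate points $p_1,p_2,p_3$. Let $h$ be the hyperplane class and $e_1,e_2,e_3$ the exceptional divisors. The strict transforms $C,C'$ of the lines $p_1p_2$ and $p_1p_3$ are disjoint, and each has normal bundle $\mathcal O(-1)^{\oplus2}$. Put
$$M=3h-2e_1-e_2-e_3,\qquad G=e_2-e_3.$$
Then $G\cdot C=1$ and $G\cdot C'=-1$.

The class $M$ has degree zero on $C$ and $C'$, and positive degree on every other torus-invariant curve. It therefore defines a toric morphism $g:X_0\to X_1$ that contracts $C$ and $C'$ to two ordinary double points and is an isomorphism elsewhere.

**A first boundary.** For $l\gg0$, choose general sections
$$s_1,s_2\in H^0(lM+G),\qquad t_1,t_2\in H^0(lM-G),$$
and a general basis $r_0,\dots,r_N$ of $H^0(2lM)$. Let $Z^{(0)}$ be the sum of their zero divisors. The $r_c$ do not vanish on $C\cup C'$.

Over the toric chart at $g(C)$, the variety $X_0$ is the total space of $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$. There $g_*\mathcal O(G)$ is generated by the two homogeneous coordinates of $\mathbb P^1$, and $g_*\mathcal O(-G)$ by the two fibre coordinates. The sheaves $g_*\mathcal O(lM\pm G)$ are globally generated, so our general pairs of sections generate their stalks at $g(C)$.

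Thus $s_1,s_2$ restrict to a basis of $H^0(C,\mathcal O(1))$, and $t_1,t_2$ generate the ideal of $C$ near $C$. Along $C'$ the roles of $s$ and $t$ are exchanged. Together with Bertini's theorem, this shows that $Z^{(0)}$ has simple normal crossings and that each chosen divisor is irreducible.

Let $\phi_\alpha$ run through the rational functions $s_at_b/r_0$ and $r_c/r_0$, $c\ne0$. We claim that the forms $d\log\phi_\alpha$ generate $\Omega^1_{X_0}(\log Z^{(0)})$.

At any point, some $r_c$ is nonzero, and so is one of $s_1,s_2,t_1,t_2$; by symmetry, say $s_2$. The functions
$$s_1/s_2,\qquad s_2t_1/r_c,\qquad s_2t_2/r_c,\qquad r_{c'}/r_c$$
are regular at that point and are Laurent monomials in the $\phi_\alpha$. They include a local equation of each boundary component through the point. Their differentials also span the cotangent space: the first three do so on $C$, their analogues do so on $C'$, and the $r_{c'}/r_c$ do so elsewhere. This proves the claim.

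By repeatedly blowing up intersections of a zero component with a polar component [Go], we make each $\phi_\alpha$ a morphism to $\mathbb P^1$. Call the resulting variety $X$. The centres are strata lying over $\{r_0=0\}$, so they miss $C\cup C'$. The logarithmic cotangent bundle pulls back under these blow-ups, so it is still generated by the $d\log\phi_\alpha$. Each $\phi_\alpha$ is regular, hence constant, on $C$ and on $C'$.

**The variation.** The Hesse pencil of cubics has four singular fibres, all of type $I_3$. It gives a weight one variation $\mathbb W$ with unipotent local monodromy on $\mathbb P^1\setminus\Sigma$, where we take $\Sigma=\{0,\infty,b_1,b_2\}$. Its Higgs field
$$\mathcal O(1)\to\mathcal O(-1)\otimes\Omega^1_{\mathbb P^1}(\log\Sigma)$$
is nonzero, and so is an isomorphism for degree reasons.

Put $\psi_\alpha=\lambda_\alpha\phi_\alpha$ for general constants $\lambda_\alpha$. Let $Z$ be the union of the preimage of $Z^{(0)}$ and all the fibres $\psi_\alpha^{-1}(b_j)$. By generic smoothness, these fibres are reduced and $Z$ has simple normal crossings. The new components miss $C\cup C'$. Set
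$$\mathbb V=\bigoplus_\alpha\psi_\alpha^*\mathbb W.$$
The forms $d\log\psi_\alpha$ and $d\log(\psi_\alpha-b_j)$ generate $\Omega^1_X(\log Z)$. Hence
$$T_X(-\log Z)\to\bigoplus_\alpha\psi_\alpha^*T_{\mathbb P^1}(-\log\Sigma)$$
is injective on every fibre, and (LT) holds.

**The obstruction.** The class $\Lambda=\sum_\alpha\psi_\alpha^*\mathcal O(1)$ has degree zero on $C$ and on $C'$. So does $K_X$, by adjunction. Only four components of $Z$ meet $C\cup C'$, namely those defined by $s_1,s_2,t_1,t_2$. Their degrees on $(C,C')$ are $(1,-1)$ or $(-1,1)$.

Every combination of $\Lambda$, $K_X$ and the $Z_i$ therefore has degree zero on the effective cycle $C+C'$, and so is not ample.

For higher dimensions, take the product with copies of $(\mathbb P^1,\Sigma)$ and add the pull-backs of $\mathbb W$ as direct summands. ∎
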